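\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Local determination of all Ghasemi-Nodehi-Bambi deformation parameters with the continuum-fitting method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermal spectrum of a thin accretion disk can be used to test the Kerr hypothesis. In the Ghasemi-Nodehi-Bambi metric, simulations with 15\% errors found each of the eight deformation parameters to be degenerate with the spin. In this paper, I show analytically that none of these degeneracies is exact at the Kerr solution, even when all parameters are free together. For every spin $0<a_*<1$, the derivatives of one spectrum with respect to the spin, the eight deformation parameters, the inclination, the normalization and the temperature scale are linearly independent on any energy band. This holds for a face-on disk, and for all but isolated inclinations in the range where the primary image is regular. The twelve-parameter Fisher matrix is therefore non-singular, and the $\chi^2$ contours close once the errors are small enough. The same conclusion holds for the Johannsen parameter $\alpha_{13}$. The result is local, and it does not give the precision that an observation would need.
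\end{abstract}

\section{Introduction}

General Relativity describes astrophysical black holes (BHs) by the Kerr metric. A common way to test this prediction is to add deformation parameters to the metric and to measure them together with the spin. The Ghasemi-Nodehi-Bambi (GB) metric~\cite{gb} has eight such parameters after the weak field conditions are imposed. It has been studied with the BH shadow~\cite{gb}, X-ray reflection~\cite{iron}, quasi-periodic oscillations (QPOs)~\cite{qpo} and iron line reverberation~\cite{rev}.

The continuum-fitting method uses the thermal spectrum of a thin disk~\cite{zcc}. In non-Kerr backgrounds it suffers from a strong correlation between the spin and the deformation~\cite{bb,klb}. Ghasemi-Nodehi~\cite{source} applied it to the GB metric, varying the spin and one deformation parameter at a time with 15\% errors. For a Kerr reference model none of the contours closed, and all eight parameters were reported to be degenerate.

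The most detailed studies concern the parameter $\alpha_{13}$ of the Johannsen metric~\cite{joh}. With the model \textsc{nkbb}, simulated contours in the spin--$\alpha_{13}$ plane are so elongated that they look like lines, even at fixed mass, distance and inclination~\cite{nkbb}. The fit of LMC X-1 gives only a weak constraint~\cite{lmc}, and stronger ones have required the reflection spectrum as well~\cite{gx}. In the Kerr metric, Parker et al.~\cite{parker} found that precise spectra can separate the spin from the inclination. All these results are numerical and refer to particular parameter values. They do not decide whether the spectrum contains the information needed to separate many deformation parameters.

In this paper, I prove that it does, locally around the Kerr solution. I leave free all eight GB parameters, the spin, the inclination and both scales of the spectrum. The main step is to continue the face-on temperature profile analytically to the photon orbit, where it has a logarithm. This splits one condition on the spectrum into three conditions on the metric. Five of the GB parameters act only on the light rays, and I separate them with a second logarithm at the horizon. Two ingredients are old: a thermal spectrum determines the distribution of emitting area over temperature~\cite{boj}, and a non-singular Fisher matrix implies local identifiability~\cite{roth}.

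Section~\ref{cf} sets up the spectrum, and Sect.~\ref{gbs} gives the orbits and light rays that I need. The result is stated, proved and discussed in Sect.~\ref{res}. Section~\ref{sum} concludes. I use units $G_{\rm N}=c=M=1$, so that $a=a_*$.

\section{The continuum-fitting method}\label{cf}

I use the Novikov-Thorne disk~\cite{nt,pt}, with isotropic emission, a constant color factor $f_{\rm col}$ and zero torque at the innermost stable circular orbit (ISCO). The disk may be infinite or may end at a fixed outer radius. The gas follows prograde circular geodesics with angular velocity $\Omega$, specific angular momentum $L$ and $\gamma=1/u^t$. These obey $d\gamma=-L\,d\Omega$.

As in Ref.~\cite{nkbb}, only the primary image is counted. A ray is traced back from the screen point $(X,Y)$ to its first crossing of the equatorial plane, at radius $r(X,Y)$. It is dropped if it misses the disk or first comes close to the horizon. At inclination $i$ its specific angular momentum is $\lambda=-X\sin i$, and its redshift factor is $\gamma/(1-\lambda\Omega)$. The photon spectrum is
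\begin{equation}
N(E)=A_1E^2\int\frac{dX\,dY}{\exp(A_2E/\Theta^{1/4})-1},\qquad
\Theta=\frac{f}{(1-\lambda\Omega)^4},\qquad f=RI,
\end{equation}
where
\begin{equation}
R=-\frac{2\gamma^2}{3\sqrt{-G}}\frac{d\Omega}{dr},\qquad
I=\int_{\rm ISCO}^{r}\gamma\,dL,\qquad
-G=g_{rr}(g_{t\phi}^2-g_{tt}g_{\phi\phi}).
\end{equation}
The mass, distance, accretion rate and color factor enter only through $A_1\propto M^2/(D^2f_{\rm col}^4)$ and $A_2\propto M^{1/2}/(f_{\rm col}\dot M^{1/4})$. I will use the moments
\begin{equation}\label{mom}
Z_m=\frac{\int_0^\infty E^{4m-3}N\,dE}{(4m-1)!\,\zeta(4m)}
=A_1A_2^{-4m}\int\Theta^m\,dX\,dY,\qquad m=1,2,\dots
\end{equation}

I call the Kerr image \emph{regular} if the disk rings are imaged onto nested closed curves, with $\nabla r\neq0$ everywhere and $\partial_Yr\neq0$ on the line $X=0$. This is the structure on which the two-branch transfer function of Refs.~\cite{cun,nkbb} is built. Let $[0,i_*(a))$ be the largest interval of inclinations below $\pi/2$ on which it holds. I show in Sect.~\ref{gbs} that $i_*(a)>0$.

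From now on $z=\sqrt r$, and a prime means $d/dz$. Define
\begin{equation}
s=1/\Omega,\qquad \Gamma=s^2\gamma^2,\qquad Q=\Gamma'/(2s').
\end{equation}
Then $L=-d\gamma/d\Omega=sQ/\sqrt\Gamma-\sqrt\Gamma$. For all the metrics below it follows that
\begin{equation}\label{IR}
I'=Q'-\frac{Q\,\Gamma'}{2\Gamma},\qquad
R=\frac{s'\,\Gamma}{3z\,s^4\sqrt{-G}} .
\end{equation}

\section{Ghasemi-Nodehi-Bambi spacetime}\label{gbs}

With $b_1=b_3=b_6=1$, as in Ref.~\cite{source}, the metric is
\begin{align}
ds^2={}&-\Big(1-\frac{2r}{r^2+b_2a^2\cos^2\theta}\Big)dt^2
-\frac{4ar\sin^2\theta}{r^2+b_4a^2\cos^2\theta}\,dt\,d\phi\nonumber\\
&+\frac{r^2+b_5a^2\cos^2\theta}{r^2-2r+b_7a^2}\,dr^2
+(r^2+b_8a^2\cos^2\theta)\,d\theta^2\nonumber\\
&+\Big(r^2+b_9a^2+\frac{2b_{10}a^2r\sin^2\theta}{r^2+b_{11}a^2\cos^2\theta}\Big)\sin^2\theta\,d\phi^2 .
\end{align}
I take $0<a<1$ and put $\beta_j=(b_j-1)a^2$, so that Kerr is $\beta_j=0$. As usual $\Delta=r^2-2r+a^2$, with roots $r_\pm$, and $\Sigma=r^2+a^2\cos^2\theta$.

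\subsection{Circular orbits}

The radial geodesic equation is $\Omega^2(r^3-b_{10}a^2)+2a\Omega=1$. It gives $\gamma^2=1-\Omega^2(3r^2+b_9a^2)$, and hence
\begin{gather}
s=a+\sqrt{z^6-\beta_{10}},\qquad \Gamma=s^2-3z^4-a^2-\beta_9,\qquad Q=s-6z^3/s',\nonumber\\
-G=r^2\,\frac{\Delta+(1-2/r)(\beta_9+2\beta_{10}/r)}{\Delta+\beta_7}.\label{gborb}
\end{gather}
Kerr orbits are strictly stable vertically. For small deformations the ISCO is therefore the zero of $I'$.

In the Kerr case~\cite{bpt,pt}, with $c=z^3-3z+2a$,
\begin{gather}
s=z^3+a,\qquad \Gamma=z^3c,\qquad Q=z^3-2z+a,\qquad \gamma L=\frac{z^4-2az+a^2}{s},\nonumber\\
R=\frac{\gamma^2}{zs^2}=\frac{z^2c}{s^4},\qquad I'=1-k,\qquad k=\frac{3(z-a)^2}{zc}.\label{kerr}
\end{gather}
The roots of $c$ satisfy $-2<z_3<-\sqrt3$ and $0<z_2<1<\sqrt{r_+}<z_1<\sqrt3$. The photon orbit is at $z_1$. The ISCO is at $z_0>z_1$, which is the only zero of $I'$ for $z>z_1$ and is simple.

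The residue of $I'$ is $-3a/2$ at $z=0$ and $-(z_j-a)/2$ at $z_j$. From $a=z_j(3-z_j^2)/2$ one finds
\begin{equation}\label{resa}
\frac{d}{da}\ln|z_j-a|=\frac1a\Big(1-\frac43\,y_j\Big),\qquad y_j=(z_j-1/z_j)^{-2}.
\end{equation}

\subsection{Face-on Kerr rays}\label{rays}

For $i=0$ all rays have $\lambda=0$. Let $\xi=\sqrt{X^2+Y^2}$, and let $\rho$ be the radius along a ray. The radial and polar potentials are~\cite{car}
\begin{equation}
V=(\rho^2+a^2)^2-\xi^2\Delta(\rho),\qquad W=\xi^2-a^2\sin^2\theta .
\end{equation}
Let $\xi_c$ be the critical impact parameter and $r_c$ the corresponding double root of $V$. A ray reaches the equator at radius $r$, without a radial turning point, when
\begin{equation}
\Lambda(r,\xi)\equiv\int_r^\infty\frac{\xi\,d\rho}{\sqrt V}-\int_0^{\pi/2}\frac{\xi\,d\theta}{\sqrt W}=0 .
\end{equation}
For $r\geq r_+$ we have $\partial_r\Lambda<0<\partial_\xi\Lambda$, and $\Lambda\to-\infty$ as $\xi\downarrow a$. If $r\le r_c$, then $\Lambda\to+\infty$ as $\xi\uparrow\xi_c$.

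If $r>r_c$, then $\Lambda>0$ when $r$ is the turning point. To see this, put $\sin\psi=\xi\sqrt\Delta/(\rho^2+a^2)$ and $h=\rho\Delta-\rho^2+a^2$, which is positive for $\rho>r_c$. Since $h^2<\rho^2\Delta^2<\Delta[(\rho^2+a^2)^2-a^2\Delta]$,
\begin{equation}
\frac{|d\rho|}{\sqrt V}=\frac{\sqrt\Delta\,(\rho^2+a^2)}{\xi h}\,d\psi>\frac{d\psi}{\sqrt{W(\psi)}} .
\end{equation}

Thus $\Lambda=0$ defines an analytic function $\xi(r)$ with positive derivative for all $r\geq r_+$. The second-order equation for $\xi/\rho$ is analytic in $1/\xi$, so $\xi/r$ is also analytic at $r=\infty$. The face-on image is therefore regular, and it remains so for small $i$. I write $B=\xi^2$, so that $\pi B$ is the screen area inside the image of a ring.

\section{Results and discussion}\label{res}

\begin{theorem}\label{thm}
Let $0<a<1$ and
\[
p=(A_1,A_2,\cos i,a,b_2,b_4,b_5,b_7,b_8,b_9,b_{10},b_{11}).
\]
At the Kerr solution, the twelve functions $\partial N(E)/\partial p$ are linearly independent on every interval of positive energies. This holds for $i=0$, and for all $i<i_*(a)$ outside a set that is finite in each interval $[0,i_1]$ with $i_1<i_*(a)$. The same statement holds in the Johannsen metric for $p=(A_1,A_2,\cos i,a,\alpha_{13})$.
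\end{theorem}

To compare with Ref.~\cite{source}, take a Kerr reference model $p_0$ with a non-exceptional inclination $i>0$. For a fractional error $\sigma$, let
\begin{equation}
\chi^2(p)=\frac1n\sum_{l=1}^n\frac{[N(E_l;p)-N(E_l;p_0)]^2}{\sigma^2N(E_l;p_0)^2}.
\end{equation}
By the theorem, the Fisher matrix is positive definite for any sufficiently fine sampling of any band. I show below that $N$ is differentiable at $p_0$. Hence
\begin{equation}\label{chi}
\chi^2(p)\geq C_0\,|p-p_0|^2/\sigma^2
\end{equation}
in a neighborhood of $p_0$, where neither the neighborhood nor $C_0>0$ depends on $\sigma$. No other model in this neighborhood has the same spectrum. For small $\sigma$ the contour around $p_0$ is closed in all twelve directions, and its size is $O(\sigma)$.

The proof occupies Sects.~\ref{s1}--\ref{s6}.

\subsection{Reduction to a face-on disk}\label{s1}

The GB metric has a conical singularity on the axis when $b_8\neq b_9$, so the dependence of the rays on $p$ needs some care. After multiplication by $g_{\theta\theta}$, the null condition reads $K+\mathcal U=0$, with
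\begin{equation}
K=p_\theta^2+\frac{\lambda^2\kappa^2}{\sin^2\theta},\qquad \kappa^2=\frac{r^2+b_8a^2}{r^2+b_9a^2}.
\end{equation}
Here $\mathcal U(r,p_r,\mu,\lambda)$ is analytic in $\mu=\cos\theta$ up to the axis. In the Johannsen metric $\kappa=1$. Put $\nu=p_\theta\sin\theta$, and let $\varsigma$ be the time conjugate to $(K+\mathcal U)/2$. Hamilton's equations are
\begin{gather}
\frac{d\mu}{d\varsigma}=-\nu,\qquad
\frac{d\nu}{d\varsigma}=\mu K+\frac{1-\mu^2}{2}\,\partial_\mu\mathcal U,\qquad
\frac{dr}{d\varsigma}=\frac12\partial_{p_r}\mathcal U,\nonumber\\
\frac{dK}{d\varsigma}=\nu\,\partial_\mu\mathcal U+2\omega\,\frac{dr}{d\varsigma}\,\partial_r\ln\kappa,\qquad
\frac{dp_r}{d\varsigma}=-\frac12\partial_r\mathcal U-\omega\,\partial_r\ln\kappa,
\end{gather}
where $\omega=K\lambda^2\kappa^2/(\nu^2+\lambda^2\kappa^2)$.

Near infinity one eliminates $p_r$ and uses $1/r$ as the independent variable. For large $\xi$ one also rescales the variables by powers of $\xi$. The equations are then regular at $1/\xi=0$, and $\Theta^m\,dX\,dY$ is analytic in $\xi^{-1/2}$. The image can thus be treated as a compact region.

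The only non-analytic quantity is $\omega$. It is bounded by $K$, and its coefficient vanishes for Kerr. By Gronwall's inequality, a perturbed ray stays within $O(|\delta p|)$ of the Kerr ray, uniformly over the image. For $\lambda\neq0$ the landing radius has the first-order variation
\begin{equation}\label{dr}
\delta r=\delta r_{\rm an}+(\beta_8-\beta_9)\int g\,\omega\,d\varsigma ,
\end{equation}
where $\delta r_{\rm an}$ and $g$ are analytic and the integral is along the Kerr ray. Dominated convergence shows that $N$ and $Z_m$ are differentiable at Kerr. The derivatives of $N$ are analytic in $E>0$, and their moments are the derivatives of $Z_m$.

The first term in Eq.~(\ref{dr}) and the change of the disk itself give contributions to $\delta Z_m$ that are analytic for $|i|<i_*$. In the second term the integrand is analytic except on the curve $\lambda=\nu=0$, where a ray crosses the axis. On this curve $d\nu/d\varsigma\neq0$ and $\partial_Yr\neq0$. For $i>0$ we can therefore use $\lambda$, $\nu$ and the landing radius as coordinates near it. In a fixed box of these coordinates we integrate $\lambda^2/(\lambda^2+\nu^2)$ against a function analytic in $i$, and the result is analytic in $i$. Moreover $\int\omega\,d\varsigma=O(|\lambda|)$, so this term is $O(\sin i)$.

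The variation at a finite outer edge is treated in the same way. In Kerr, $Z_m$ is even in $i$, and so is analytic in $\cos i$. Thus all $\partial Z_m/\partial p$ are analytic for $0<i<i_*$ and continuous at $i=0$.

It is now enough to prove that
\begin{equation}\label{goal}
\text{at } i=0,\quad \delta Z_m=0 \text{ for all } m \quad\Longrightarrow\quad \delta p=0 .
\end{equation}
Indeed, some twelve moments (five in the Johannsen case) then have a non-zero Jacobian determinant at $i=0$. This determinant has no zeros near $i=0$ and only isolated zeros in $(0,i_*)$. A linear relation among the $\partial N/\partial p$ on a band extends to all $E>0$, and then to the moments. It is impossible wherever the determinant is non-zero.

\subsection{The inclination and the rings of equal temperature}\label{s2}

Assume the left side of (\ref{goal}). Variations are taken at fixed $z$, and $\beta_j$ now stands for $a^2\delta b_j$. I absorb the two scales by including $\epsilon_1B$ in $\delta B$ and $\epsilon_2R$ in $\delta R$, where $\epsilon_1=\delta\ln A_1$ and $\epsilon_2=-4\,\delta\ln A_2$. Up to the prefactor in Eq.~(\ref{mom}), the parameters other than $i$ contribute
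\begin{equation}\label{dZ}
\pi\int f^m\Big(mB'\frac{\delta f}{f}+\delta B'\Big)dz
=-\pi m\int f^{m-1}f'H\,dz,\qquad H=\delta B-B'\frac{\delta f}{f'} .
\end{equation}
A finite outer edge adds the boundary term $\pi f^m\delta B$ on the right.

To find the contribution of $i$, use $z$ and the screen angle as coordinates, and expand $(1-\lambda\Omega)^{-4m}$ and the area element in $\sin i$. The mean of $X^2$ on a face-on ring is $B/2$, so the result is
\begin{equation}
\pi\,\delta(\sin^2 i)\int f^m\big[4m^2\Omega^2BB'+O(m)\big]dz .
\end{equation}
As $m\to\infty$ the integrals concentrate near the maxima of $f$. The $m^2$ term has a positive weight there, and nothing in Eq.~(\ref{dZ}) can cancel it. Hence $\delta\cos i=0$.

Equation~(\ref{dZ}) now says that the image of the finite signed measure $f'H\,dz$ under $z\mapsto f(z)$ has vanishing moments. Since $f$ is bounded, this image is zero. For an infinite disk, each small value of $f$ is taken exactly twice: at $z_{\rm in}$ near the ISCO and at a large $z_{\rm out}$. Therefore
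\begin{equation}\label{equal}
H(z_{\rm in})=H(z_{\rm out}).
\end{equation}
For a finite disk the boundary term equals $\pi m\,\delta B\int_0^{f}x^{m-1}dx$, with $f$ and $\delta B$ taken at the edge. The right side of Eq.~(\ref{equal}) is then replaced by a constant.

\subsection{Continuation to the photon orbit}\label{s3}

The variations $\delta R$ and $\delta I'$ are rational in $z$. Their poles lie at $z=0$ and among the zeros of $c$, $s$ and $\Delta$, all within $|z|<2$. At infinity $\delta I'=O(z^{-2})$. Because $I'(z_0)=0$, the shift of the ISCO does not contribute, and $\delta I=\int_{z_0}^z\delta I'\,dz$. By Sect.~\ref{rays}, $B$ and $\delta B$ are analytic for $r>r_+$ and meromorphic at $r=\infty$.

Define $\tau=\pm\sqrt f$ with the sign of $z-z_0$. This function is analytic for $z>z_1$, and $\tau'(z_0)>0$. Since $\delta f(z_0)=0$, the function $H$ is analytic at $z_0$. Thus
\begin{equation}\label{Psi}
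H(z)=\Psi(\tau(z))
\end{equation}
near $z_0$, with $\Psi$ analytic at $0$. We also have $\tau\to0$ as $z\downarrow z_1$. I claim that Eq.~(\ref{Psi}) holds near $z_1$ with the same $\Psi$. For a finite disk this is immediate, because $\Psi$ is constant.

For an infinite disk, $f=z^{-6}[1+O(1/z)]$ is analytic at $z=\infty$. So $\tau^{1/3}$ is a local coordinate there, and $H$ is meromorphic in it. By Eq.~(\ref{equal}), relation (\ref{Psi}) holds for large positive $z$. It therefore holds for large negative $z$, where $\tau<0$. I use this branch to continue $\Psi$, which requires two estimates.

\emph{The negative branch.} Write $I=z-\ell+\int_z^\infty k\,dz$, where $\ell=z_0+\int_{z_0}^\infty k\,dz>1$. At $z=-w$ with $w\geq7/3$ we have $f=\bar R\bar I$, where
\begin{equation}
\bar R=\frac{w^2(w^3-3w-2a)}{(w^3-a)^4},\qquad
\bar I=w+\ell+\int_w^\infty\frac{3(v+a)^2\,dv}{v(v^3-3v-2a)}>w+1+\frac3w .
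\end{equation}
Using $d\bar I/dw<1$ and $0<a<1$,
\begin{equation}
\frac{d\ln f}{dw}<\frac{3(w-1)}{(w+1)(w-2)}-\frac9w<0 ,
\end{equation}
where the last inequality is $w^2-w-3>0$. At $w=7/3$ the function $\bar R$ decreases with $a$, because $w^3<6w$. Its value at $a=1$ exceeds $1.07\times10^{-3}$, and $\bar I>4.61$. Thus $f(-7/3)>4.9\times10^{-3}$.

\emph{The interval $z_1<z<z_0$.} Here $L$ decreases and $\gamma$ increases with $z$. With the index $0$ denoting the ISCO, we get $I\le\gamma_0(L-L_0)$. Also $\gamma^2(L-L_0)\le(\gamma L)^2/(4L_0)$, by completing the square. Hence
\begin{equation}
f\le\frac{\gamma_0}{4L_0}\,\frac{(z^4-2az+a^2)^2}{zs^4}.
\end{equation}
At the ISCO, $zc=3(z-a)^2$ and $2s=z(z^2+3)+c\geq2\sqrt3\,z^2$, so
\begin{equation}
\frac{\gamma_0}{L_0}=\frac{3z^2(z-a)}{2s(3z-2a)}\bigg|_{z_0}\le\frac{z^2}{2s}\bigg|_{z_0}\le\frac1{2\sqrt3}.
\end{equation}
The factor $(z^4-2az+a^2)^2/(zs^4)$ decreases with $a$ at fixed $z>1$, and $a>\max\{0,z(3-z^2)/2\}$. For $z\geq\sqrt3$ it is therefore at most $z^{-5}$. For $1<z\le\sqrt3$ it is at most the increasing function $(z^2-1)^2/[z(z^2+3)^2]$. Both bounds are at most $3^{-5/2}$. Thus
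\begin{equation}
f\le1/216<4.9\times10^{-3}<f(-7/3).
\end{equation}

On $z\le-7/3$ the function $H$ is analytic and $\tau'\neq0$. This branch therefore continues $\Psi$ analytically to the interval $[-\sqrt{f(-7/3)},0]$. By the last estimate, $\tau$ stays in this interval for $z_1<z\le z_0$. The identity theorem extends Eq.~(\ref{Psi}) to all such $z$, which proves the claim.

Now let $q$ be the ratio of the residues of $\delta I'$ and $I'$ at $z_1$. Then $\delta I-qI$ has no logarithm and is meromorphic at $z_1$. Define the rational function
\begin{equation}\label{eta}
\eta=\frac{\delta\ln R+q}{(\ln R)'} .
\end{equation}
Then $\delta f=\eta f'+R(\delta I-qI-\eta I')$, so that
\begin{equation}
H=H_0+\frac{H_1}{f'},\qquad H_0=\delta B-\eta B',\qquad H_1=-B'R\,(\delta I-qI-\eta I').
\end{equation}
Both $H_0$ and $H_1$ are meromorphic at $z_1$. As $x=z-z_1\downarrow0$, the functions $f'$ and $f$ behave as positive multiples of $|\ln x|$ and $x|\ln x|$.

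Suppose that $H_0-\Psi(0)$ and $H_1$ do not both vanish identically. Then $H-\Psi(0)$ behaves as a non-zero multiple of $x^n$ or $x^n/|\ln x|$, with integer $n$. But $\Psi(\tau)-\Psi(0)$ either vanishes or behaves as a multiple of $(x|\ln x|)^{n/2}$ with $n\geq1$. These behaviors are incompatible. Hence
\begin{equation}\label{three}
\delta R+qR=\eta R',\qquad \delta I-qI=\eta I',\qquad \delta B=\eta B'+{\rm const}.
\end{equation}
Up to constants, a deformation invisible in the spectrum must act on $R$, $I$ and $B$ as one common relabeling of the radius.

Differentiating the second condition gives an identity between rational functions, valid in the whole complex plane:
\begin{equation}\label{master}
\delta I'-qI'=(\eta I')' .
\end{equation}
The right side has no residues. So every residue of $I'$ must change by the same fraction $q$.

\subsection{The spin and the parameters $b_7$, $b_9$ and $b_{10}$}\label{s4}

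Equations~(\ref{IR}) and (\ref{gborb}) give
\begin{gather}
\delta s=\delta a-\frac{\beta_{10}}{2z^3},\qquad
\delta\Gamma=2z^3\delta a-\frac{\beta_{10}\,s}{z^3}-\beta_9,\qquad
\delta Q=\delta s+\frac{\beta_{10}}{z^5},\\
\delta I'=\delta Q'-\frac{\delta Q\,\Gamma'}{2\Gamma}-\frac Q2\Big(\frac{\delta\Gamma}{\Gamma}\Big)',\\
\delta\ln R=\epsilon_2+\frac{\delta s'}{s'}-\frac{4\,\delta s}{s}+\frac{\delta\Gamma}{\Gamma}
-\frac{(1-2/r)(\beta_9+2\beta_{10}/r)-\beta_7}{2\Delta}.
\end{gather}
I compare the poles on the two sides of Eq.~(\ref{master}). Near $z=0$ we have $Q\simeq a$, $\Gamma\simeq2az^3$, $I'\simeq-3a/(2z)$ and $(\ln R)'\simeq2/z$.

\emph{Parameter $b_{10}$.} The left side is $-\frac32a\beta_{10}z^{-7}+O(z^{-6})$. In $\delta\ln R$, the terms $\pm\beta_{10}/(2z^6)$ from $\delta s'/s'$ and $\delta\Gamma/\Gamma$ cancel. So $\eta=O(z^{-4})$, and the right side is $O(z^{-6})$. Hence $\beta_{10}=0$.

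\emph{Parameter $b_9$.} The leading term of both $\delta\Gamma/\Gamma$ and $\delta\ln R$ is now $-\beta_9/(2az^3)$. The left side starts with $-\frac34\beta_9z^{-4}$. Since $\eta\simeq-\beta_9/(4az^2)$, the right side starts with $-\frac98\beta_9z^{-4}$. Hence $\beta_9=0$.

\emph{Parameter $b_7$.} At $z=\sqrt{r_+}$ we have $c<0$, so $I'>1$ and $(\ln R)'$ is finite. If $\beta_7\neq0$, then $\eta I'$ has a pole there, while the left side is regular. Hence $\beta_7=0$.

\emph{The spin.} The residue at $z=0$ gives $q=\delta a/a$. By Eq.~(\ref{resa}), the residue at $z_1$ gives $q=(1-\frac43y_1)\,\delta a/a$. Since $y_1>0$, we get $\delta a=q=0$.

It follows that $\delta I=0$. Equation~(\ref{three}) then gives $\eta=0$, $\epsilon_2=0$ and
\begin{equation}\label{const}
\delta B={\rm const}\qquad\text{for all } r>r_+ .
\end{equation}

\subsection{The parameters $b_2$, $b_4$, $b_5$, $b_8$ and $b_{11}$}\label{s5}

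These parameters act only on the rays. Consider rays with $\lambda=0$ and unit energy that leave the equator at radius $r$ and reach infinity at a small signed polar angle $\theta_o$. At fixed end points, their reduced action changes by $\delta S=\frac12\int\delta g_{\mu\nu}\dot x^\mu\dot x^\nu$, integrated over the affine parameter of the Kerr ray. At $\theta_o=0$ the impact parameter is $-\partial S/\partial\theta_o$, and $\partial_\xi\theta_o=-\partial_\xi\Lambda$. Thus
\begin{equation}\label{dB}
\delta B=\epsilon_1B-2\xi\,\frac{\partial\,\delta S}{\partial\theta_o}
=\epsilon_1B+2\xi\,\frac{\partial_\xi\,\delta S}{\partial_\xi\Lambda},
\end{equation}
with all derivatives taken at fixed $r$.

Along the ray $\dot t=\Pi/(\Sigma\Delta)$ and $\dot\phi=2a\rho/(\Sigma\Delta)$, where $\Pi=(\rho^2+a^2)^2-a^2\Delta\sin^2\theta$. This gives
\begin{gather}
\delta S=\int_r^\infty\Big[\frac{P}{\Delta^2}+\frac{\cos^2\theta}{2\Sigma}\Big(\frac{\beta_5V}{\Delta}+\beta_8W\Big)\Big]\frac{d\rho}{\sqrt V},\\
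P=-\frac{\rho\cos^2\theta}{\Sigma^3}\big(\beta_2\Pi^2-4\beta_4a^2\rho\,\Pi\sin^2\theta+4\beta_{11}a^4\rho^2\sin^4\theta\big).
\end{gather}

For $\xi<\xi_c$, continue the ray inward from the equator. It meets the horizon at an unwrapped angle $\theta_h$ given by
\begin{equation}\label{thh}
\int_{\pi/2}^{\theta_h}\frac{\xi\,d\theta}{\sqrt W}=\int_{r_+}^r\frac{\xi\,d\rho}{\sqrt V}.
\end{equation}
Let $C(\theta_h,\xi)$ be the residue of the integrand of $\delta S$ at $\rho=r_+$. It is analytic and $\pi$-periodic in $\theta_h$. Near $r=r_+$, the function $\delta S$ equals $-C\ln(r-r_+)$ plus a meromorphic function.

By Eqs.~(\ref{const}) and (\ref{dB}), the logarithm must be absent from $\partial_\xi\delta S$ on the curve $\xi=\xi(r)$. Hence
\begin{equation}\label{Cc}
\partial_\theta C\;\partial_\xi\theta_h+\partial_\xi C=0
\end{equation}
on this curve near $r_+$. By analyticity it holds on the whole part with $\xi<\xi_c$.

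Now let $\xi\uparrow\xi_c$ along the curve. The limiting radius exceeds $r_c$, so the right side of Eq.~(\ref{thh}) diverges. Its $\xi$ derivative, $\int_{r_+}^r(\rho^2+a^2)^2V^{-3/2}d\rho$, diverges too, while the integrand on the left decreases with $\xi$. Thus $\theta_h\to\infty$ and $\partial_\xi\theta_h\to\infty$. The function $\partial_\xi C$ stays bounded, and $\theta_h$ passes infinitely often through every value modulo $\pi$. Equation~(\ref{Cc}) therefore forces $C(\theta,\xi_c)$ to be independent of $\theta$.

Under $\theta\to\pi-\theta$, the only odd term of $C$ comes from differentiating $P$ along the ray, with $d\theta/d\rho=-\sqrt{W/V}$. It equals
\begin{equation}
-\frac{\sqrt W\;\partial_\theta P(r_+,\theta)}{(r_+-r_-)^2\,V(r_+)} .
\end{equation}
This term must vanish. So $P(r_+,\theta)$ is constant, and the constant is zero because of the factor $\cos^2\theta$. At the horizon $\Pi=4r_+^2$, and the three terms of $P$ carry different powers of $\sin^2\theta$. Hence $\beta_2=\beta_4=\beta_{11}=0$. What remains of $C$ is a non-zero multiple of $\beta_5\cos^2\theta/\Sigma$, so $\beta_5=0$.

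The last parameter is fixed at large $\xi$, where the spin does not enter at first order in $1/\xi$. Let $\varphi$ be the angle along the ray measured from the observer, and let $\Phi=\pi/2-\theta_o$. The Schwarzschild orbit is $\xi/\rho=\sin\varphi+(1-\cos\varphi)^2/\xi+O(\xi^{-2})$, and
\begin{equation}
\delta S=\frac{\beta_8F}{2\xi},\qquad F=\int_0^\Phi\sin^2(\Phi-\varphi)\,\frac{\xi^2}{\rho^2}\,d\varphi .
\end{equation}
At $\Phi=\pi/2$ we have $F=\pi/16+O(1/\xi)$ and
\begin{equation}
\partial_\Phi F=\frac12+\Big(\frac{28}{15}-\frac\pi2\Big)\frac1\xi+O(\xi^{-2}),\qquad
\frac{d\ln\xi}{d\Phi}\bigg|_r=\frac2\xi+O(\xi^{-2}).
\end{equation}
Equation~(\ref{dB}) becomes
\begin{equation}
\delta B=\epsilon_1\xi^2+\beta_8\Big[\frac12+\Big(\frac{28}{15}-\frac{5\pi}8\Big)\frac1\xi+O(\xi^{-2})\Big].
\end{equation}
This is constant only if $\epsilon_1=\beta_8=0$. This proves (\ref{goal}), and with it Theorem~\ref{thm}, for the GB metric.

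\subsection{The Johannsen parameter $\alpha_{13}$}\label{s6}

To first order, this parameter changes the inverse metric by~\cite{joh}
\begin{equation}
\delta g^{\mu\nu}p_\mu p_\nu=-\frac{2\alpha_{13}(r^2+a^2)}{r^3\Sigma\Delta}\;p_t\big[(r^2+a^2)p_t+a\,p_\phi\big].
\end{equation}
The equatorial $\delta g_{\mu\nu}$ have poles only at $r=0$. Hence $\delta R$ and $\delta I'$ have the properties listed in Sect.~\ref{s3}, and Sects.~\ref{s1}--\ref{s3} apply unchanged.

By Eq.~(\ref{IR}), the residue of $I'$ at $z_j$ is $-\frac14\,d\Gamma/ds$. This does not depend on the radial coordinate, so I may vary at fixed $s$. The geodesic condition makes $\gamma^2$ stationary in $r$ at fixed $\Omega$, and therefore $\delta\Gamma=\Gamma\,\delta g^{\mu\nu}u_\mu u_\nu$. For Kerr orbits $u_t=-Q/\sqrt\Gamma$ and $(r^2+a^2)u_t+a\,u_\phi=-z^3\Delta/\sqrt\Gamma$. This gives
\begin{equation}
\delta\Gamma=-2\alpha_{13}(z^4+a^2)\,Q\,z^{-7}.
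\end{equation}
The fractional change of the residue at $z_j$ is $(\delta\Gamma/Q)'/(2s')$. Adding the change of spin from Eq.~(\ref{resa}), we obtain
\begin{equation}
\alpha_{13}\,x_j+\frac{\delta a}{a}\Big(1-\frac43y_j\Big)=q,\qquad
x_j=z_j^{-6}+\frac73a^2z_j^{-10},\qquad j=1,2,3.
\end{equation}

Since $|z_3|>z_1>z_2$, we have $x_3<x_1<x_2$. Since $|z_3|>z_1>1$, we have $y_3<y_1$. Finally $z_1z_2=z_3^2-3<1$ gives $y_2<y_1$. The three points $(x_j,y_j)$ are thus not collinear, and $\alpha_{13}=\delta a=q=0$. Equation~(\ref{three}) then gives $\eta=\epsilon_2=\epsilon_1=0$. This completes the proof of Theorem~\ref{thm}. \hfill$\square$

\subsection{Comparison with other results}

Theorem~\ref{thm} does not contradict the figures of Ref.~\cite{source}, which were obtained with $\sigma=0.15$. It shows that, at the inclinations covered, the degeneracy near Kerr is a limit of precision. There is no change of the parameters that leaves the spectrum unchanged, even to first order. This remains true without independent values of the mass, distance, accretion rate, color factor or inclination. The same applies to the spin--$\alpha_{13}$ correlation of Refs.~\cite{nkbb,lmc}.

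In the published simulations, $b_{11}$ escapes both iron line methods~\cite{iron,rev}, and $b_4$, $b_5$, $b_7$ and $b_8$ escape the QPO method~\cite{qpo}. The exact thermal spectrum contains all of them. This does not make it the more sensitive probe in practice. The proof uses analytic continuation, and I give no lower bound on the constant $C_0$ in Eq.~(\ref{chi}), which may be very small. The continuation is only a mathematical step: no emission from inside the ISCO is assumed.

There are three further limits. The result is local, so it does not exclude a distant GB model with the same spectrum. The exceptional inclinations, if there are any, are not located, and I have not determined $i_*(a)$. Thus the particular value $i=45^\circ$ of Ref.~\cite{source} is not certified individually. Finally, I use the disk model of that paper, without returning radiation or a varying color factor.

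\section{Summary and conclusions}\label{sum}

In this work I studied whether the degeneracy of the continuum-fitting method in the GB spacetime is exact. Around every Kerr BH with $0<a_*<1$ it is not, for a face-on disk and for all but isolated inclinations with a regular image. One spectrum, in any energy band, locally determines the spin, all eight deformation parameters, the inclination and both scales of the spectrum. The $\chi^2$ contours close as the errors decrease. The same holds for the Johannsen parameter $\alpha_{13}$.

The proof reduces the face-on problem to the three conditions in Eq.~(\ref{three}). Their derivation uses only the analytic structure of the deformation, so they can also be applied to other rational parametrizations. The precision needed to use this information in real data remains to be found.

\end{document}
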